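# The growth exponent of the largest common subtree of two uniform attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n$ be the size of the largest common subtree of two independent uniform attachment trees on $n$ vertices. Bäumler, Kerriou, Lodewijks, Martin, Powierski, Rácz and Sridhar asked for the order of $X_n$ and conjectured that it is $n^{1-o(1)}$. We disprove the conjecture. We show that $X_n$ has order $n^\gamma$ up to logarithmic factors, for a constant $0.92<\gamma\le 299/300$. We also prove a bound $n^{1-\varepsilon}$ for every affine preferential attachment model.

## 1. Introduction

The uniform attachment (UA) tree, or random recursive tree, starts from a root. The tree $T_{n+1}$ is obtained by joining a new vertex to a uniform vertex of $T_n$. For unlabelled trees $A,B$, let $X(A,B)$ be the largest number of vertices in a tree isomorphic to a connected subgraph of both. Put $X_n=X(T_n,T'_n)$, where $(T_n)$ and $(T'_n)$ are independent.

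**Previous results.** Bäumler et al. [4] proved that, with high probability,
$$n^{0.83}\le X_n\le 0.999\,n .$$
Their main open problem is the order of magnitude of $X_n$. Their Conjecture 1.1, also recorded in [2], states that $X_n=n^{1-o(1)}$ with high probability. They further ask whether $X_n\ge n^{0.9}$, whether $X_n=o(n)$, and whether the size is $n^{1-o(1)}$ for preferential attachment. For conditioned critical Galton–Watson trees with $2+\varepsilon$ moments, the order is $\sqrt n$, by Angel et al. [2].

**New results.**

**Theorem 1.** *There is a constant $\gamma$ with $0.92<\gamma\le 299/300$ such that the following hold for UA trees.*

*(a) There are positive constants $c$ and $C_p$ such that, for all $n\ge2$ and $p\ge1$,*
$$c\,\frac{n^\gamma}{(\log n)^2}\le \mathbb E X_n\le \|X_n\|_p\le C_p\,n^\gamma .$$

*(b) For every $\varepsilon>0$, almost surely, for all large $n$,*
$$n^\gamma(\log n)^{-2-\varepsilon}\le X_n\le n^\gamma(\log n)^{\varepsilon}.$$

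**Theorem 2.** *Fix $a>-1$. Grow two independent trees, each from a single edge, attaching each new vertex to $v$ with probability proportional to $\deg(v)+a$. There is $\varepsilon=\varepsilon(a)>0$ such that, when both have $n$ vertices, their largest common subtree has expected size $O(n^{1-\varepsilon})$.*

These theorems disprove the conjecture and answer the three further questions. By (a), $\gamma=\log \mathbb EX_n/\log n+O(\log\log n/\log n)$, so $\gamma$ is a computable number. We do not obtain a closed form for $\gamma$, the exact logarithmic correction, or a limit law.

**Method.** Pittel [8] bounds agreement subtrees of two leaf-labelled Galton–Watson trees by replacing a maximum with a sum over common skeletons. The branching property factorises the sum, independence squares the weights, and the squared weights define a subcritical process.

We use a similar first-moment sum, applied to the skeleton spanned by $p$ marked vertices of a common subtree, that is, to the $p$th moment of its size. In Section 3 we sum over one common line of descent. Hölder's inequality turns the side branches into weights that make the process of pairs subcritical. In Lemma 8 we sum over all skeletons. Subcriticality of the squared weights then gives the moment bounds and an approximate submultiplicative inequality.

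The idea that mismatched masses at every scale force a polynomial loss comes from Budzinski and Sénizergues [5]. Recursive lower-bound constructions appear in Aldous [1] and in [4], and [4] also uses a continuous-time embedding.

## 2. Preliminaries

Positive constants $c,C$ may change from line to line. For rooted trees, let $R(A,B)$ be the size of the largest common subtree that matches root to root. A *matching* $M$ is a finite set of pairs $(i,j)$ with distinct first coordinates and distinct second coordinates. If $A_i,B_j$ are the subtrees at the children of the roots, then
$$R(A,B)=1+\max_M\sum_{(i,j)\in M}R(A_i,B_j).\tag{1}$$
If $A$ and $B$ are partitioned into connected pieces $A^k$ and $B^l$, then
$$X(A,B)\le\sum_{k,l}X(A^k,B^l),\tag{2}$$
because an intersection of subtrees of a tree is connected or empty. Both $R$ and $X$ are nondecreasing as the trees grow. Write $R_{n,m}=R(T_n,T'_m)$.

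A family of random rooted trees $T_n$ on $n$ vertices is *Markov branching* if, given the sizes $n_1\ge n_2\ge\cdots$ of the subtrees at the root's children, these subtrees are independent copies of $T_{n_1},T_{n_2},\dots$. We use the following standard facts [3, 6, 7].

**(F1)** UA trees are Markov branching, and $(n_i)$ is the cycle type of a uniform permutation of $n-1$ elements. The expected number of cycles of length $k\le n-1$ is $1/k$. Given a particular cycle, the rest of the permutation is uniform.

The sequence $(n_i/(n-1))$ converges in law in $\ell^1$ to a Poisson–Dirichlet sequence $P=(P_i)$ with parameter $1$. One can write $P_i=\xi_i/G$, where $\xi_1>\xi_2>\cdots$ is a Poisson process of intensity $e^{-x}dx/x$, and $G=\sum\xi_i$ is standard exponential and independent of $P$. A size-biased pick from $P$ is uniform on $(0,1)$, and the renormalised remainder is an independent copy of $P$.

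**(F2)** Deleting the first edge of a UA tree $T_n$ leaves trees of sizes $J$ and $n-J$, with $J$ uniform on $\{1,\dots,n-1\}$. Given $J$, they are independent UA trees.

**(F3)** Let $\mathbf T$ be the Yule tree: the root is born at time $0$, and every vertex has children at rate $1$. Let $\tau_u$ be the birth time of $u$, and put $\mathbf T(s)=\{u:\tau_u\le s\}$. The jump chain is the UA process and is independent of the jump times. The size $|\mathbf T(s)|$ is geometric with mean $e^s$, and $e^{-s}|\mathbf T(s)|$ has an almost sure limit in $(0,\infty)$.

## 3. Polynomial upper bounds

Let $T_n,T'_m$ be independent trees from a Markov branching family, with root subtree sizes $(n_i)$ and $(m_j)$. Put
$$x_i=\frac{n_i}{n-1},\qquad y_j=\frac{m_j}{m-1},\qquad H(x,y)=\sum_i\sqrt{x_iy_i}.$$
By the rearrangement inequality, $\sum_M\sqrt{x_iy_j}\le H(x,y)$ for every matching $M$. The function $H$ is continuous for the $\ell^1$ topology. It is at most $1$, with equality only when $x=y$.

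**Lemma 3.** *Let $p\ge1$, $\eta>0$, $\rho<1$ and $n_0\ge2$. Suppose that for $n,m\ge n_0$ there are $c_{ij}\ge0$, depending only on the two size sequences, such that $\mathbb E\sum_{i,j}c_{ij}\le\rho$ and*
$$\Big(\sum_{(i,j)\in M}(x_iy_j)^\eta r_{ij}\Big)^p\le\sum_{i,j}c_{ij}r_{ij}^p$$
*for all matchings $M$ and all $r_{ij}\ge0$. Then $\|R_{n,m}\|_p\le K(nm)^\eta$ for all $n,m$ and some constant $K$.*

*Proof.* Take $K=\max\{n_0,(1-\rho^{1/p})^{-1}\}$ and use induction on $n$. If $\min(n,m)<n_0$, then $R_{n,m}\le K$.

Otherwise use (1) with $r_{ij}=R(A_i,B_j)/(n_im_j)^\eta$. Given the sizes, each $r_{ij}^p$ has mean at most $K^p$. Hence
$$\|R_{n,m}\|_p\le1+\rho^{1/p}K(nm)^\eta\le K(nm)^\eta.\qquad\square$$

**Lemma 4.** *Suppose that $\|R_{n,m}\|_p\le K(nm)^\eta$ for all $n,m$, and that $\lambda:=\sup_n\mathbb E\sum_i(n_i/n)^{p\eta}<1$. Then $\|X(T_n,T'_m)\|_p\le C(nm)^\eta$.*

*Proof.* Write $A=T_n$ and $B=T'_m$. Let $A_u$ be the subtree formed by $u$ and its descendants, and let $|u|$ be the depth of $u$.

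Let $\varphi$ embed a subtree $S\subseteq A$ into $B$. Let $u_0,\dots,u_l$ be the path in $S$ from the vertex nearest the root of $A$ to the vertex whose image is nearest the root of $B$. Delete the edges of this path. The component of $u_k$ lies in $A_{u_k}$, and its image lies in $B_{\varphi(u_k)}$. The $u_k$ have distinct depths, so
$$X(A,B)\le\sum_{d,d'\ge0}\ \max_{|u|=d,\,|v|=d'}R(A_u,B_v).$$
Bound the $p$th power of each maximum by the sum of $p$th powers. By the branching property, this sum has mean at most $K^p\lambda^{d+d'}(nm)^{p\eta}$. Minkowski's inequality finishes the proof. $\square$

**Proposition 5.** *For UA trees, $\|R_{n,m}\|_{75}\le C(nm)^{299/600}$.*

*Proof.* Take $p=75$ and $\eta=299/600$, so that $p\eta=74/2+3/8$. By Hölder's inequality,
$$\Big(\sum_M(x_iy_j)^\eta r_{ij}\Big)^{75}\le\Big(\sum_M\sqrt{x_iy_j}\Big)^{74}\sum_M(x_iy_j)^{3/8}r_{ij}^{75}.$$
Let $H_{ij}$ be the value of $H$ after deleting $x_i,y_j$ and renormalising, with $H_{ij}=0$ if either remainder is empty. If $(i,j)\in M$, the first sum on the right is at most
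$$a_{ij}=\sqrt{x_iy_j}+\sqrt{(1-x_i)(1-y_j)}\,H_{ij}\le1 .$$
So we may take $c_{ij}=(x_iy_j)^{3/8}a_{ij}^{74}$ in Lemma 3.

Let $Q$ be an independent copy of $P$, and write $H=H(P,Q)$. By (F1) and dominated convergence, as $n,m\to\infty$ the mean of $\sum c_{ij}$ tends to
$$\rho_*=\int_0^1\!\!\int_0^1(xy)^{-5/8}\,\mathbb E\Big(\sqrt{xy}+\sqrt{(1-x)(1-y)}\,H\Big)^{74}dx\,dy .$$
It suffices to show that $\rho_*<1$.

*Moments of $H$.* Write $P_1=\cos^2\Phi$ and $Q_1=\cos^2\Phi'$ with angles in $[0,\pi/2]$. By Cauchy–Schwarz, $H\le\cos(\Phi-\Phi')$.

By (F1), $P_1$ has density $x^{-1}\mathbb P(P_1\le x/(1-x))$. Also $\mathbb P(P_1\le z)\le z$, since $P_1$ is at least a size-biased pick. Thus $\Phi$ has density
$$f(\phi)=2\tan\phi\;\mathbb P(P_1\le\cot^2\phi).$$
This equals $2\tan\phi$ on $[0,\pi/4]$. On the remaining interval it is at most $2$ and has mass $1-\log2$. Therefore
$$\kappa:=\int f^2\le(4-\pi)+2(1-\log2)<1.48 .$$
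The density of $\Phi-\Phi'$ is at most $\kappa$, so for $j\ge0$,
$$\mathbb EH^j\le\kappa\int_{-\pi/2}^{\pi/2}\cos^j\phi\,d\phi=\kappa\sqrt\pi\,\frac{\Gamma((j+1)/2)}{\Gamma(j/2+1)}.$$

*Estimating $\rho_*$.* Put
$$D_k=\Gamma\big(\tfrac{k+1}2\big)\Gamma\big(\tfrac k2+1\big)=\sqrt\pi\,2^{-k}k!,\qquad t_k=\frac{\Gamma(k/2+3/8)^2}{D_k},\qquad v_k=kt_k .$$
The binomial theorem and the beta integral give
$$\rho_*=\sum_{k+j=74}\frac{\sqrt\pi\,D_{74}}{D_kD_j}\,\frac{\Gamma(k/2+3/8)^2\,\Gamma(j/2+1)^2}{\Gamma(38+3/8)^2}\,\mathbb EH^j\le\frac{4\kappa\pi}{75\,v_{76}}\sum_{k=0}^{74}t_k .$$
Since $t_{k+2}=t_k(k+3/4)^2/((k+1)(k+2))$, we have
$$v_{k+2}-v_k=t_k\,\frac{k/2+9/16}{k+1}\ge\frac{t_k}2 .$$
For $k\ge1$ and $z=k/2$, we also have $v_k=2\Gamma(z+3/8)^2/(\Gamma(z)\Gamma(z+1/2))$. This increases with $z$, because the digamma function is increasing and concave. Hence $\sum_{k\le74}t_k\le2(v_{75}+v_{76})\le4v_{76}$, and
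$$\rho_*\le\frac{16\kappa\pi}{75}<\frac{74.4}{75}<1.\qquad\square$$

If no explicit exponent is wanted, the argument is shorter and more general.

**Proposition 6.** *Consider a Markov branching family for which $(x_i)$ converges in law in $\ell^1$ to a sequence $P$ whose law has no atoms. Suppose that, for some $s\in(0,1)$, every moment of $\sum_ix_i^s$ is bounded in $n$. Then $\mathbb EX(T_n,T'_m)\le C(nm)^\eta$ for some $\eta<1/2$.*

*Proof.* Fix an integer $k>1/(1-s)$. For an integer $l\ge2$, put $p=l+k+1$ and $p\eta=l/2+ks/2+1$. Then $\eta<1/2$. By Hölder's inequality,
$$\Big(\sum_M(x_iy_j)^\eta r_{ij}\Big)^p\le H(x,y)^l\Big(\sum_ix_i^s\sum_jy_j^s\Big)^{k/2}\sum_{i,j}x_iy_jr_{ij}^p .$$
By Cauchy–Schwarz, the sum of the coefficients has mean at most $C(\mathbb EH(x,y)^{2l})^{1/2}$, with $C$ independent of $l,n,m$. As $n,m\to\infty$, this bound tends to $C(\mathbb EH(P,Q)^{2l})^{1/2}$, where $Q$ is an independent copy of $P$. Since $P\ne Q$ almost surely, the limit is below $1$ for large $l$. So Lemma 3 applies.

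Since $p\eta\ge2$, we have $\sum_i(n_i/n)^{p\eta}\le n_1/n$. The mean of $n_1/n$ is below $1$ for each $n$ and tends to $\mathbb EP_1<1$. So Lemma 4 applies too. $\square$

*Proof of Theorem 2.* Deleting the initial edge leaves two rooted trees. Given their sizes, they are independent trees grown with weights $\operatorname{outdeg}(v)+1+a$. By (2), it suffices to check Proposition 6 for this rooted model.

A subtree with $k$ vertices has total weight $(2+a)k-1$, whatever its shape. Hence the model is Markov branching, and its root subtree sizes follow the Chinese restaurant process with parameters $(\alpha,1-\alpha)$, where $\alpha=1/(2+a)\in(0,1)$. By [7, Chapter 3], these sizes are distributed as the counts in $n-1$ independent samples from the random distribution
$$W_i=V_i\prod_{j<i}(1-V_j),\qquad V_j\sim\mathrm{Beta}(1-\alpha,\,1-\alpha+j\alpha)\text{ independent}.$$
The ranked proportions therefore converge in $\ell^1$ to the ranked $W_i$. The limit law has no atoms, since a size-biased pick has the continuous law of $V_1$.

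For each integer $r\ge1$, we have $\mathbb EV_i^r=O(i^{-r})$ and
$$\mathbb E(1-V_j)^r=1-\frac{r(1-\alpha)}{\alpha j}+O(j^{-2}).$$
Thus $\|W_i\|_r=O(i^{-1/\alpha})$. Choose $\max(\alpha,1/2)<s<1$. By Minkowski's inequality, $\sum W_i^s$ has all moments.

Given $W$, the mean of $\sum x_i^s$ is at most $\sum W_i^s$, by Jensen's inequality. Changing one sample changes $\sum x_i^s$ by at most $(n-1)^{-s}$. By the bounded differences inequality, its deviation from its conditional mean is $O(n^{1/2-s})$ in every $L^r$. This verifies the moment condition. $\square$

## 4. The exponent

From now on all trees are UA or Yule trees. For independent Yule trees put
$$R(s,t)=R(\mathbf T(s),\mathbf T'(t)),\qquad\mu(s,t)=\mathbb ER(s,t),$$
with $R(s,t)=0$ if $s<0$ or $t<0$.

Each vertex of $\mathbf T(a)$, together with its children born after time $a$ and their descendants, forms a fresh independent Yule tree. The same holds in $\mathbf T'(b)$. Choose an optimal root-to-root common subtree of $\mathbf T(a)$ and $\mathbf T'(b)$. At each matched pair, graft an optimal root-to-root common subtree of the two fresh trees. This gives, for $a,b,s,t\ge0$,
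$$R(a+s,b+t)\ge\sum_{k=1}^{R(a,b)}R^{(k)}(s,t),\tag{3}$$
where the summands are independent copies of $R(s,t)$, independent of $\mathbf T(a)$ and $\mathbf T'(b)$.

Thus $\mu(a+s,b+t)\ge\mu(a,b)\mu(s,t)$. By Fekete's lemma we may define
$$\gamma=\lim_{t\to\infty}\frac{\log\mu(t,t)}t=\sup_{t>0}\frac{\log\mu(t,t)}t,\qquad\theta=\frac\gamma2 .$$
Since $\mu$ is symmetric,
$$\mu(s,t)\le\mu(s+t,s+t)^{1/2}\le e^{\theta(s+t)}.\tag{4}$$
Proposition 5, (F3) and Jensen's inequality give $\gamma\le299/300$. Since $\mathbb P(|\mathbf T(\log n)|\ge n)=(1-1/n)^{n-1}\ge1/e$, monotonicity also gives
$$\mathbb ER_{n,m}^p\le e^2\,\mathbb ER(\log n,\log m)^p.\tag{5}$$

**Proposition 7.** *We have $\gamma>0.92$.*

*Proof.* We match subtrees in order of size, recursively. Put $\sigma=0.46$, $b_i=\mathbb EP_i^\sigma$ and $\Lambda=\sum b_i^2\le\sum b_i=1/\sigma$.

*Step 1: $\Lambda>1$.* Let $E_1(x)=\int_x^\infty e^{-y}dy/y$. The Poisson representation in (F1) gives
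$$b_i=\frac1{\Gamma(1.46)}\int_0^\infty x^{-0.54}e^{-x-E_1(x)}\frac{E_1(x)^{i-1}}{(i-1)!}\,dx .$$
Put $I=\sum_i0.6^{\,i-1}b_i$. By Cauchy–Schwarz, $\Lambda\ge(0.8I)^2$.

We have $E_1(x)=-\gamma_E-\log x+J(x)$, where $\gamma_E$ is Euler's constant and $J(x)=\int_0^1(1-e^{-xw})\,dw/w$. Let $\xi$ be a gamma variable with shape $0.86$ and rate $1.25$. Summing over $i$ gives
$$I=e^{0.4\gamma_E}\,\frac{\Gamma(0.86)}{\Gamma(1.46)}\,1.25^{-0.86}\;\mathbb E\,e^{\xi/4-0.4J(\xi)}.$$
Here $\mathbb E\xi/4=0.172$ and $\mathbb EJ(\xi)=\int_0^{0.8}g(v)\,dv$, where
$$g(v)=\frac{1-(1+v)^{-0.86}}v=0.86\int_0^1(1+vw)^{-1.86}dw .$$
Since $g^{(4)}\ge0$, Simpson's rule gives an upper bound:
$$\mathbb EJ(\xi)\le\tfrac{0.4}3\,(0.86+4\cdot0.6282+0.4960)<0.516 .$$
Use Jensen's inequality, $\Gamma(0.86)>1.103$ and $\Gamma(1.46)<0.8857$. We obtain
$$\begin{aligned}\log(0.8I)&\ge0.4\gamma_E+\log\frac{\Gamma(0.86)}{\Gamma(1.46)}-1.86\log1.25+0.172-0.2064\\&>0.2308+0.2194-0.4151+0.172-0.2064>0 .\end{aligned}$$

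*Step 2: iteration.* Define the law of a pair $(U,V)$ by
$$\mathbb Eh(U,V)=\Lambda^{-1}\sum_i\mathbb E\big[(P_iQ_i)^\sigma h(-\log P_i,-\log Q_i)\big].$$
Its coordinates have the same mean $\nu>0$. This mean is finite because $\mathbb E\sum P_i^\sigma|\log P_i|=\sigma^{-2}$. Let $(S_k,S'_k)$ be a sum of $k$ independent copies of $(U,V)$.

A word $w\in\mathbb N^k$ specifies a possibly empty subtree of $T_n$: at step $l$, pass to the $w_l$th largest child subtree. It likewise specifies a subtree of $T'_n$. By (F1), the two sizes divided by $n$ converge in law to a pair $(P_w,Q_w)$. Each coordinate is a product of independent copies of $P_{w_1},\dots,P_{w_k}$.

Fix $\varepsilon>0$ and put $\delta=e^{-k(\nu+\varepsilon)}$. By the law of large numbers, for large $k$,
$$\sum_w\mathbb P(P_w>\delta,\,Q_w>\delta)=\Lambda^k\,\mathbb E\big[e^{\sigma(S_k+S'_k)};\,S_k,S'_k<k(\nu+\varepsilon)\big]>\tfrac12\Lambda^ke^{2\sigma k(\nu-\varepsilon)}.$$
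Since $\Lambda>1$, we can fix $\varepsilon$ small and then $k$ large so that the right side equals $\delta^{-\gamma_1}$ with $\gamma_1>2\sigma$.

By Fatou's lemma, for all large $n$ the expected number of words whose two subtrees both have more than $\delta n$ vertices is at least $\delta^{-\gamma_1}$. By (1), the branching property and monotonicity,
$$\mathbb ER_{n,n}\ge\delta^{-\gamma_1}\,\mathbb ER_{\lceil\delta n\rceil,\lceil\delta n\rceil}.$$
Induction gives $\mathbb ER_{n,n}\ge cn^{\gamma_1}$. By (4) and (5), $\gamma\ge\gamma_1>0.92$. $\square$

We next carry out the sum over skeletons. Let $\mathbf T_u$ be the subtree of $\mathbf T$ at $u$, with its clock reset to zero. The indices $i,j$ denote children of the two roots.

**Lemma 8.** *Let $F_{a,b}(\mathbf T,\mathbf T')\ge0$ be jointly measurable. Put*
$$Y=\sup_M\sum_{(i,j)\in M}F_{\tau_i,\tau'_j}(\mathbf T_i,\mathbf T'_j),\qquad I_r=\int_0^\infty\!\!\int_0^\infty\mathbb EF_{a,b}^r\,da\,db .$$
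*For every integer $p\ge1$,*
$$\mathbb EY^p\le\sum_\Pi\prod_{B\in\Pi}I_{|B|},$$
*where $\Pi$ ranges over the partitions of $\{1,\dots,p\}$. In particular, $\mathbb EY^3\le I_3+3I_1I_2+I_1^3$.*

*Proof.* Expand the $p$th power of the sum for a given $M$. Group the terms by the partition recording which pairs coincide. Distinct pairs of $M$ have distinct $i$'s and distinct $j$'s. Enlarge the sum to all tuples of distinct $i$'s and distinct $j$'s. The result no longer depends on $M$.

The families $(\tau_i,\mathbf T_i)$ and $(\tau'_j,\mathbf T'_j)$ are independent rate-one Poisson processes, marked by independent Yule trees. The multivariate Mecke formula gives the stated products. $\square$

**Proposition 9.** *For all $p\ge1$ and $s,t\ge0$, we have $\|R(s,t)\|_p\le C_pe^{\theta(s+t)}$.*

*Proof.* It suffices to treat integers $p\ge3$. Fix $t_0$ and put
$$K_r=\sup_{0\le s,t\le t_0}e^{-r\theta(s+t)}\,\mathbb ER(s,t)^r\in[1,\infty).$$
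By (4), $K_1=1$. Hölder's inequality then gives $K_r\le K_p^{(r-1)/(p-1)}$ for $1\le r\le p$.

Apply (1) and Lemma 8 with $F_{a,b}=e^{-\theta(s+t)}R(s-a,t-b)$. Here $I_r\le K_r/(r\theta)^2$. Separating the one-block partition gives
$$K_p^{1/p}\le1+\Big(\frac{K_p}{(p\theta)^2}+C_pK_p^{(p-2)/(p-1)}\Big)^{1/p}.$$
Since $p\theta>1$ by Proposition 7, this bounds $K_p$ independently of $t_0$. $\square$

## 5. A lower bound up to logarithms

Fekete's lemma gives no rate of convergence. To get one, we prove the reverse multiplicative inequality for an auxiliary problem in which the two trees share a time budget.

A *correspondence* is a set $S$ of pairs $(u,\varphi(u))$, where $\varphi$ is a root-preserving isomorphism between finite subtrees of $\mathbf T$ and $\mathbf T'$ containing the roots. A *field* is a jointly measurable family $F_\ell(\mathbf T,\mathbf T')\ge0$, indexed by $\ell\in\mathbb R$ and vanishing for $\ell<0$. Define
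$$(\mathcal MF)_\ell=\sup_M\sum_{(i,j)\in M}F_{\ell-\tau_i-\tau'_j}(\mathbf T_i,\mathbf T'_j),\qquad(\mathcal GF)_\ell=\sup_S\sum_{(u,v)\in S}F_{\ell-\tau_u-\tau'_v}(\mathbf T_u,\mathbf T'_v).$$
The map $\mathcal G$ is monotone, subadditive and positively homogeneous. Grouping the non-root pairs of $S$ by their parents gives
$$\mathcal GF\le F+\mathcal G\mathcal MF.\tag{6}$$

Let $Z$ be $\mathcal G$ applied to the field $\mathbf 1_{\{\ell\ge0\}}$, and put $z(L)=\mathbb EZ_L$. Thus $Z_L$ is the largest size of a correspondence all of whose pairs satisfy $\tau_u+\tau'_v\le L$. For $L\ge0$ we have $Z_L=1+(\mathcal MZ)_L$ and $1\le Z_L\le|\mathbf T(L)|$. Sorting the pairs by $\lfloor\tau_u\rfloor$ gives the second inequality in
$$R(L/2,L/2)\le Z_L\le\sum_{k=0}^{\lfloor L\rfloor}R(k+1,L-k).\tag{7}$$

Now graft copies of $Z_L$ onto an optimal common subtree of $\mathbf T(a/2)$ and $\mathbf T'(a/2)$, as in (3). Since $\gamma>0.9$,
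$$z(L+a)\ge\mu(a/2,a/2)\,z(L)\ge c\,e^{0.45a}z(L)\qquad(a,L\ge0).\tag{8}$$

**Lemma 10.** *For $L\ge0$, we have $\|Z_L\|_3\le Cz(L)$.*

*Proof.* Apply Lemma 8 to $Z_L-1$, with $I_r=\int_0^La\,\mathbb EZ_{L-a}^r\,da$. By (8), $I_1\le Cz(L)$. Cauchy–Schwarz gives $I_2\le\sqrt{I_1I_3}$, and so $3I_1I_2\le0.2I_3+CI_1^3$. Since $Z_L^3\le1.2(Z_L-1)^3+C$ and $z(L)\ge1$,
$$\mathbb EZ_L^3\le1.44\int_0^La\,\mathbb EZ_{L-a}^3\,da+Cz(L)^3 .$$
Put $K=\sup_{0\le\ell\le L}e^{-1.3\ell}\,\mathbb EZ_\ell^3<\infty$. Apply the last inequality at each $\ell\le L$. Using (8) and $3\cdot0.45>1.3$, we get
$$K\le\frac{1.44}{1.69}K+Ce^{-1.3L}z(L)^3 .$$
Rearranging proves the lemma. $\square$

Put $\beta=0.4$ and $\|F\|_*=\sup_{\ell\ge0}e^{-\beta\ell}\|F_\ell\|_3$. The next lemma says that optimising against random rewards gains only a bounded factor.

**Lemma 11.** *For every field $F$ and every $L\ge0$, we have $\mathbb E(\mathcal GF)_L\le Cz(L)\|F\|_*$.*

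*Proof.* Let $q(L)=\sup\{\mathbb E(\mathcal GF)_L:\|F\|_*\le1\}$. Summing over all pairs of vertices born by time $L$ shows that $q(L)\le e^{(2+\beta)L}<\infty$.

Suppose $\|F\|_*\le1$. Let $h_\ell=e^{\beta\ell}\mathbf 1_{\{\ell\ge0\}}$ and $F^+=(F-Ah)_+$, where $A\ge1$ is a constant. For $r=1,2,3$,
$$\mathbb E(F^+_\ell)^r\le A^{r-3}e^{r\beta\ell}.$$
Lemma 8 therefore gives
$$\|\mathcal MF^+\|_*^3\le\frac1{(3\beta)^2}+\frac{3A^{-3}}{4\beta^4}+\frac{A^{-6}}{\beta^6}.$$
Since $3\beta>1$, we can fix $A$ so that $\|\mathcal MF^+\|_*\le\rho$ for a constant $\rho<1$.

By (6), $\mathcal GF\le A\,\mathcal Gh+F^++\mathcal G\mathcal MF^+$. Hence
$$q(L)\le A\,\mathbb E(\mathcal Gh)_L+e^{\beta L}+\rho\,q(L).$$
Since $\beta<0.45$, (8) gives $e^{\beta L}\le Cz(L)$ and
$$\mathbb E(\mathcal Gh)_L\le\sum_{k=0}^{\lfloor L\rfloor}e^{\beta(k+1)}z(L-k)\le Cz(L).$$
Thus $q(L)\le Cz(L)$. $\square$

**Proposition 12.** *For $t\ge1$, we have $\mu(t,t)\ge c\,t^{-2}e^{\gamma t}$.*

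*Proof.* Fix $K\ge0$. For $\ell\ge0$ define
$$F_\ell=1+\sup_M\sum_{(i,j)\in M}\mathbf 1_{\{\tau_i+\tau'_j>\ell\}}\,Z_{K+\ell-\tau_i-\tau'_j}(\mathbf T_i,\mathbf T'_j).$$
Take a correspondence attaining $Z_{L+K}$. Assign each of its pairs to its last ancestor pair $(u,v)$, possibly itself, with $\tau_u+\tau'_v\le L$. At most $F_{L-\tau_u-\tau'_v}(\mathbf T_u,\mathbf T'_v)$ pairs are assigned to $(u,v)$. Therefore $Z_{L+K}\le(\mathcal GF)_L$.

Apply Lemma 8 to $F_\ell-1$. By Lemma 10 and (8), for $r\le3$,
$$I_r=\int_0^K(\ell+a)\,\mathbb EZ_{K-a}^r\,da\le C(1+\ell)\,z(K)^r .$$
So $\|F_\ell\|_3\le C(1+\ell)z(K)$, and hence $\|F\|_*\le Cz(K)$. Lemma 11 now gives a constant $C_0\ge1$ such that
$$z(L+K)\le C_0\,z(L)\,z(K)\qquad(K,L\ge0).$$

Iterating and using (7), we get $(C_0z(L))^k\ge z(kL)\ge\mu(kL/2,kL/2)$. Taking $k$th roots and letting $k\to\infty$ yields $C_0z(L)\ge e^{\theta L}$. On the other hand, (7) and (4) give
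$$z(L)\le(L+1)\,\mu(L+1,L+1)^{1/2}.$$
Take $L=t-1$ and square. $\square$

## 6. Proof of Theorem 1

The bounds on $\gamma$ were proved in Section 4.

**Upper bounds.** Proposition 9 and (5) give $\|R_{n,m}\|_p\le C_p(nm)^\theta$. For $p\ge3$, (F1) gives
$$\mathbb E\sum_i(n_i/n)^{p\theta}=n^{-p\theta}\sum_{k=1}^{n-1}k^{p\theta-1}\le\frac1{p\theta}<1 .$$
Lemma 4 therefore yields $\|X_n\|_p\le C_pn^\gamma$. For the upper bound in (b), apply Markov's inequality with large $p$ and the Borel–Cantelli lemma along $n=2^k$, and then use monotonicity.

**Lower bound in (a).** Starting from $T_N$, repeatedly delete the first edge of any piece with more than $n$ vertices. By (F2), given their sizes, the final pieces are UA trees. Their expected number $k(N)$ equals $1$ for $N\le n$, and for $N>n$ it satisfies
$$k(N)=\frac2{N-1}\sum_{j=1}^{N-1}k(j).$$
By induction, $k(N)=2N/(n+1)$ for $N>n$. Thus $\mathbf T(\log n)$ is cut into at most $3$ pieces on average, each with at most $n$ vertices. By (2) and monotonicity,
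$$\mu(\log n,\log n)\le9\,\mathbb EX_n .$$
Proposition 12 completes the proof of (a).

**Lower bound in (b).** Write $R(t)=R(t,t)$ and $\mu(t)=\mu(t,t)$. Fix $h>0$. Iterating the construction behind (3) shows that $(R(kh))_{k\ge0}$ dominates a Galton–Watson process with offspring law $R(h)$. This law is supported on the positive integers, has mean $\mu(h)>1$, and has finite variance. So the process divided by $\mu(h)^k$ has a positive limit almost surely [3]. Using monotonicity and letting $h\to\infty$ through the integers, we get
$$\liminf_{s\to\infty}\frac{\log R(s)}s\ge\gamma\quad\text{almost surely}.\tag{9}$$

For independent copies $Y_1,\dots,Y_k$ of a variable $Y\ge0$, the inequality $e^{-y}\le1-y+y^2/2$ gives the Chernoff bound
$$\mathbb P\Big(\sum_{l\le k}Y_l\le\tfrac12k\,\mathbb EY\Big)\le\exp\Big(-\frac{k(\mathbb EY)^2}{8\,\mathbb EY^2}\Big).$$
For large integers $t$, put $s=10\log t$ and $Y=R(t-s)$. Propositions 9 and 12 give $(\mathbb EY)^2/\mathbb EY^2\ge ct^{-4}$. By (3),
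$$\mathbb P\big(R(s)\ge t^5,\ R(t)\le\tfrac12R(s)\mu(t-s)\big)\le e^{-ct}.$$

We may assume $\varepsilon<1$. By (9), almost surely $R(s)\ge e^{\gamma s}t^{-\varepsilon/2}\ge t^5$ for all large $t$. The Borel–Cantelli lemma and Proposition 12 then give
$$R(t)\ge c\,e^{\gamma t}\,t^{-2-\varepsilon/2}$$
for all large integers $t$, almost surely.

Finally, by (F3) there is an almost surely finite $D$ such that, for all large $n$, both Yule trees have at most $n$ vertices at time $t=\lfloor\log n-D\rfloor$. Hence
$$X_n\ge R(t)\ge n^\gamma(\log n)^{-2-\varepsilon}$$
for all large $n$. $\square$
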